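\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Polycubes Folding into Arbitrarily Many Distinct Boxes\\ in Four and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demaine et al.\ recently found a polyomino that folds into five distinct boxes, and asked whether five can be replaced by any number.
We prove that the corresponding question has a positive answer in every dimension $d\ge4$, and that the boxes may even be prescribed.
Any finitely many $d$-dimensional integer boxes of equal surface area have a common net after a polynomial refinement of the grid.
The net is a polycube homeomorphic to a closed ball.
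The same holds for arbitrary polycubes with spherical boundary in place of boxes.
Consequently, the largest number of boxes that share a net of at most $V$ cubes is $V^{\Theta(1)}$.
\end{abstract}

\section{Introduction}

Two solids that fold from the same net have the same surface area.
The study of common nets asks how far this condition is from being sufficient, and its main test case has been boxes with integer sides, cut and folded along the grid.
Biedl et al.\ found the first polyominoes that fold into two boxes (see \cite[Chapter~25]{DO}).
Infinite families were then given for two boxes by Mitani and Uehara~\cite{MU}, for three by Shirakawa and Uehara~\cite{SU}, and for four and five by Demaine et al.~\cite{DSSSTU}.
The last paper names as a major open problem whether, for every $k$, some net folds into $k$ distinct boxes.
This is known for degenerate boxes of volume zero \cite{Abel,Takenov}.

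In these constructions the boxes are chosen to suit the net. Less is known when the solids are prescribed.
Qian et al.~\cite{Qian} verified that any two boxes of equal area at most $86$ have a common grid net, and that the three boxes of area $46$ have none.
Knuth and Miller found a common net of all tree-like tetracubes, while Aloupis et al.~\cite{Aloupis} showed that the tree-like pentacubes have no common grid net.
Demaine and Kamata~\cite{DK} proved that almost all pairs of convex polyhedra have no common unfolding, even with arbitrary cuts.

The same questions make sense in $\R^d$, where a net is a polycube in $\R^{d-1}$. The familiar example is the cross of eight cubes that folds into the four-dimensional cube.
Nets of a single cube or convex polytope have been studied in higher dimensions \cite{DeSplinter,DiazORourke,MP}, but we know of no earlier result on common nets of boxes there.

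We answer both questions for every $d\ge4$, the second one up to refinement of the grid.
By a \emph{solid} we mean a polycube whose boundary is a piecewise linear sphere. Its \emph{area} is the $(d-1)$-dimensional volume of that boundary.

\begin{theorem}\label{th:solids}
For each $d\ge4$ there is a constant $C$ with the following property.
Let $Q_1,\dots,Q_k\subset\R^d$ be solids of the same area $n$.
Then there are a positive integer $s\le(kn)^C$ and a polycube $P\subset\R^{d-1}$, homeomorphic to a closed ball, that folds into each of $sQ_1,\dots,sQ_k$.
\end{theorem}

Scaling by $s$ is the same as refining the grid. Thus equal area is the only obstruction, and a single net serves for \emph{all} solids of a given area.

\begin{theorem}\label{th:boxes}
Let $d\ge4$.
(1) For every $k\ge2$ there is a polycube of $k^{O(1)}$ cubes, homeomorphic to a closed ball, that folds into $k$ distinct $d$-dimensional boxes.
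(2) The largest number of distinct $d$-dimensional boxes with a common net of at most $V$ cubes is $V^{\Theta(1)}$.
The implied constants depend only on $d$.
\end{theorem}

The nets have no slits and do not touch themselves.
Our method needs at least three dimensions for the net, so it does not settle the problem of~\cite{DSSSTU} in its original dimension $d=3$.

We use the standard notions of rolling and holonomy (see \cite{Thurston}, and \cite{DeSplinter} for cubes).
A common net is a relative of a common fundamental domain of several groups. Such domains are known for two lattices of equal covolume when connectivity is not required (see~\cite{GK}).
Reshaping a tile by thin fingers that run through grooves in other tiles is a familiar device in space tilings, for example in~\cite{Adams}.
The new point is that one system of fingers and grooves can be made to work on many surfaces at once, while being steered on each of them independently.

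\section{Preliminaries}

Throughout, $m=d-1\ge3$.
A \emph{polycube} is a finite union of unit cubes of the integer grid that is connected through facets.
A \emph{box} has positive integer sides, and boxes are \emph{distinct} if they are not congruent.
The boundary of a solid $Q$ of area $n$ consists of $n$ unit $m$-cubes, which we call \emph{panels}.
A polycube $P\subset\R^m$ \emph{folds into} $Q$, or is a \emph{net} of $Q$, if there is a continuous map $P\to\partial Q$ that sends each unit cube of $P$ isometrically onto a panel and uses each panel exactly once.

Balls are closed and piecewise linear. We need two standard facts \cite[Chapter~3]{RS}.
\begin{itemize}
\item[(B1)] If two $m$-balls meet in an $(m-1)$-ball lying in the boundary of both, then their union is an $m$-ball.
\item[(B2)] If $B'\subset B$ are $m$-balls and $B'\cap\partial B$ is an $(m-1)$-ball, then the closure of $B\setminus B'$ is an $m$-ball.
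\end{itemize}

The unit cubes of the grid in $\R^m$ are called \emph{cells}. We write $c_0=[0,1]^m$, and $\Sigma$ for the union of the $(m-2)$-faces of all cells.
Let $H$ be the group of signed permutation matrices of determinant $1$. Then $\Gamma=\Z^m\rtimes H$ is the group of orientation-preserving symmetries of the grid.
Translation by $v$ is denoted by $\tau_v$.

Fix a solid $Q$ of area $n$ and orient $\partial Q$.
A \emph{placement} of a cell is an orientation-preserving isometry from it onto a panel. Each cell has $n|H|$ placements.
A placement of a cell determines a placement of each facet-adjacent cell, namely the one that agrees with it on the common facet and uses the neighboring panel.
We call this step \emph{rolling}.
The germs of the resulting local isometries form a covering space of $\R^m\setminus\Sigma$.
So we can roll along any path that avoids $\Sigma$, and the result depends only on the homotopy class of the path.

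Rolling makes the set of all placements into a graph. The group $\Gamma$ acts on this graph by $\varphi\mapsto\varphi g^{-1}$.
Once a connected component has been chosen, we call its placements \emph{admissible}. We write $G\subset\Gamma$ for its stabilizer and $\Lambda$ for the group of translations in $G$.
Every cell and every panel occurs in an admissible placement.
If $\varphi$ is admissible, then the admissible placements onto the same panel are exactly the $\varphi g^{-1}$ with $g\in G$.
Hence the cells that have an admissible placement onto a given panel form one $G$-orbit, the \emph{class} of the panel.

The \emph{standard} component is the one containing a fixed placement of $c_0$ that sends the origin to the lexicographically smallest vertex of $Q$.
Let $E$ be the lattice of integer vectors with even coordinate sum.

\begin{lemma}\label{lem:group}
For the standard component, $G=\Lambda\rtimes H$, and $\Lambda=t\Z^m$ or $\Lambda=tE$ for some positive integer $t$.
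\end{lemma}

\begin{proof}
Rolling along closed walks of panels gives all elements of $G$.
Since $\partial Q$ is simply connected, $G$ is generated by the walks that go out to an $(m-2)$-face, circle it once, and return the same way.
Such a walk gives an element that fixes an $(m-2)$-face of the grid pointwise. It therefore has the form $x\mapsto hx+\lambda$ with $h\in H$ and $\lambda$ in a coordinate $2$-plane.

The smallest vertex of $Q$ lies in only one unit cube of $Q$, so each $(m-2)$-face at that vertex lies in exactly three panels.
Thus $G$ contains the quarter turns about the origin in all coordinate $2$-planes, and these generate $H$.
It follows that $G=\Lambda\rtimes H$, and that $\Lambda$ is generated by vectors in coordinate $2$-planes.
There are infinitely many admissible placements, so $\Lambda\ne0$.

Since $m\ge3$, the intersection of $\Lambda$ with a coordinate $2$-plane is invariant under all eight symmetries of the square.
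It is therefore an ideal of $\Z[\sqrt{-1}]$ closed under conjugation, so it is generated by $t$ or by $t(1+\sqrt{-1})$ for an integer $t$.
The group $H$ permutes the coordinate $2$-planes transitively, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:count}
Take the standard component or a translate of it, and let $\Delta$ be the index of $\Lambda$ in $\Z^m$.
\begin{itemize}
\item[(1)] For each placement $\varphi$ of $c_0$, the vectors $v$ for which $\varphi\tau_{-v}$ is admissible form a coset of $\Lambda$. Each coset arises from exactly $n|H|/\Delta$ placements.
\item[(2)] If a cell $c$ has stabilizer $G_c$ in $G$, then exactly $n|H|/(\Delta|G_c|)$ panels have class $Gc$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The elements $g$ for which $\varphi g^{-1}$ is admissible form a coset of $G$.
Every element of $H$ is the linear part of an element of $G$, so the translations in this coset form a coset of $\Lambda$.
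Rolling one step in a direction $e$ and translating back permutes the placements of $c_0$ and adds $e$ to their cosets. Hence all cosets occur equally often.

(2) By (1), $c$ has $n|H|/\Delta$ admissible placements. Each panel of class $Gc$ is the image of exactly $|G_c|$ of them.
\end{proof}

\section{Polycubes that fold into prescribed solids}

Fix solids $Q_1,\dots,Q_k$ of area $n$, and put
\[
q=n|H|,\qquad N=kq+1,\qquad p=qN,\qquad n'=nN^m,\qquad D=n'|H|.
\]
We work with the surfaces $M_i=\partial(NQ_i)$. Each has $n'$ panels, so each cell has $D$ placements on it.

\subsection{Basic Ideas}

The first idea is to cut all the surfaces into the same pieces.
Let $K\subset\R^m\setminus\Sigma$ be a thickened tree whose images under $\Gamma$ do not overlap.
These images form the same symmetric pattern in every cell.
If we roll $K$ onto a surface in all $D$ possible ways, we fill this pattern exactly once in every panel, whatever the surface is.
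So every $M_i$ is covered by $D$ copies of $K$ and by $n'$ copies of what remains of a cell.

The second idea is to connect these pieces by means of $K$ itself.
We place them far apart in $\R^m$ and let one copy of $K$ send a branch to each of the other pieces.
New branches create no new pieces, because they only enlarge the $D$ copies of $K$.
Each branch must arrive at the correct spot on all $k$ surfaces simultaneously.
To achieve this we shift the surfaces relative to each other, so that a small loop changes the position on only one of them.

The next two lemmas prepare the second idea.
Call an $(m-2)$-face of the grid \emph{singular for $M_i$} if rolling through the four cells around it changes some admissible placement on $M_i$.

\begin{lemma}\label{lem:shift}
The admissible placements on $M_1,\dots,M_k$ can be chosen so that the following hold.
\begin{itemize}
\item[(a)] Each $(m-2)$-face is singular for at most one $M_i$.
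\item[(b)] Translation by a vector of $p\Z^m$ preserves admissibility on every $M_i$.
\item[(c)] There are cells $z_1,\dots,z_{n'}$, not necessarily different, that for each $i$ have admissible placements onto the $n'$ different panels of $M_i$.
\item[(d)] There are $v_1=0,v_2,\dots,v_D\in\Z^m$ such that, for each $i$, the placements of $c_0$ on $M_i$ can be numbered $\varphi_{i,1},\dots,\varphi_{i,D}$ with every $\varphi_{i,t}\tau_{-v_t}$ admissible.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G_i=\Lambda_i\rtimes H$ be the group of the standard component of the unscaled solid $Q_i$.
By Lemma~\ref{lem:group}, $\Lambda_i$ is $t_i\Z^m$ or $t_iE$, of index $\Delta_i=t_i^m$ or $2t_i^m$.
Let $t_*$ be the least common multiple of the $t_i$.
Put $\Lambda=t_*E$ if $\Lambda_i=t_iE$ for some $i$ with $t_*/t_i$ odd, and put $\Lambda=t_*\Z^m$ otherwise.
Since $2\Z^m\subset E$, the lattice $\Lambda$ lies in every $\Lambda_i$. Its index $\Delta$ is the least common multiple of the $\Delta_i$.

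Let $G=\Lambda\rtimes H$. For each cell $c$, the group $G_c$ is a subgroup of $(G_i)_c$, so $\Delta_i|G_c|$ divides $q$ for all $i$ by Lemma~\ref{lem:count}(2). Therefore
\begin{equation}\label{eq:div}
\Delta|G_c|\ \text{ divides }\ q .
\end{equation}
In particular $q\Z^m\subset\Lambda$.

The standard component of $NQ_i$ is obtained from that of $Q_i$ by scaling and subdividing.
Its group is $N\Lambda_i\rtimes H$, and its singular faces lie in $N\Sigma$.
On $M_i$ we choose the translate of this component by $o_i=(iq,\dots,iq)$.

(a) Both constant coordinates of a face that is singular for $M_i$ are congruent to $iq$ modulo $N$. These $k$ residues are different.

(b) We have $p\Z^m\subset N\Lambda\subset N\Lambda_i$.

(c) Call a list of cells \emph{balanced} for a group if the number of pairs (entry $z$, group element $g$) with $gz=c$ is the same for all cells $c$.
A list that is balanced for a subgroup of finite index is balanced for the whole group.
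In a balanced list, the number of entries in an orbit is inversely proportional to the order of the stabilizer.
By Lemma~\ref{lem:count}(2) the same holds for the number of panels in a class.
So it suffices to find a list of $n'$ cells that, for every $i$, is balanced for the group of maps
\[
x\mapsto h(x-o_i)+o_i+\lambda\qquad(h\in H,\ \lambda\in N\Lambda).
\]

From each $G$-orbit of cells take $q/(\Delta|G_c|)$ copies of a representative $c$. This is an integer by~\eqref{eq:div}.
The resulting list $Z$ is balanced for $G$.
It has $n$ entries, because the sum of $|H|/|G_c|$ over the orbits is $\Delta$.
Now take the $n'$ cells $z+qy$ with $z\in Z$ and $y\in\{0,\dots,N-1\}^m$.
As $q$ and $N$ are coprime, the vectors $qy$ represent each element of $\Lambda/N\Lambda$ once.
Since $o_i\in\Lambda$, for fixed $h$ the vector $h(qy-o_i)+o_i+\lambda$ runs through $\Lambda$ exactly once as $y$ and $\lambda$ vary.
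The required count therefore equals the count for $Z$ and $G$, which is constant.

(d) The index $\Delta N^m$ of $N\Lambda$ divides $D=qN^m$.
Choose $v_1=0,v_2,\dots,v_D$ so that all cosets of $N\Lambda$ occur equally often.
Then all cosets of $N\Lambda_i$ occur equally often, and Lemma~\ref{lem:count}(1) applies.
\end{proof}

From now on we use these components.
A \emph{state} of a cell is a $k$-tuple of admissible placements of it, one on each $M_i$. Put $\ell=3kD^3$.

\begin{lemma}\label{lem:steer}
Any state of a cell can be changed into any other state of that cell by rolling along a closed walk of at most $\ell$ steps.
\end{lemma}

\begin{proof}
It suffices to change the placement on one surface $M_i$ arbitrarily in at most $3D^3$ steps, without changing the others.
A \emph{lasso} is a walk $w\sigma w^{-1}$, where $\sigma$ makes four steps around an $(m-2)$-face.
Two admissible placements of a cell on $M_i$ are joined by a closed walk of cells. Up to backtracking, every closed walk in the grid is a concatenation of lassos.
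In a shortest sequence of lassos joining the two placements, no placement repeats. So there are fewer than $D$ lassos, and each changes the placement.

Suppose that $w\sigma w^{-1}$ takes $\varphi$ to $\varphi'\ne\varphi$.
Identify the placements of different cells by translation, so that each direction acts as a permutation of a set of size $D$.
There are $D^2$ ordered pairs in this set. Hence some sequence $w'$ of fewer than $D^2$ directions has the same effect as $w$ on the pair $(\varphi,\varphi')$.
The lasso $w'\sigma w'^{-1}$ also takes $\varphi$ to $\varphi'$, and it has at most $3D^2$ steps.
The face that it circles must be singular for $M_i$.
By Lemma~\ref{lem:shift}(a), this lasso changes no admissible placement on any other surface.
\end{proof}

\subsection{Construction of the tree}

Put
\[
R=7\bigl(6m(\ell+2)+1\bigr),\qquad \eps=1/R,\qquad r=n'R^m+D-1,\qquad L=p(2\ell+10).
\]
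Note that $R$ is odd.
Divide every cell into $R^m$ cubes of side $\eps$, called \emph{blocks}.
A \emph{wall} is a facet of a block that does not lie in a facet of a cell. A \emph{hinge} is an $(m-2)$-face of a wall.
The relative interiors of walls and hinges avoid $\Sigma$.
Our tree $F$ will run inside them, so that it cuts grooves into the blocks but no tunnels.
It consists of a trunk and $r$ branches, and we build it in four steps.
Distances are in the maximum norm unless stated otherwise, and $(a,b,c)$ abbreviates $(a,b,c,0,\dots,0)$.

\paragraph{Step 1: targets.}
Number the following $r$ tasks by the integers $j\in J=\{r+1,\dots,2r\}$. Each task gets a target cell $c_j$ and a target state $\psi_j$ of that cell.

There is one \emph{block task} for each block of each of the cells $z_1,\dots,z_{n'}$ of Lemma~\ref{lem:shift}(c).
For such a task $j$, translate the cell by a vector of $p\Z^m$ so that it lies within distance $p$ of $L(3rj,j,j)$.
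Translate the block and the state given by Lemma~\ref{lem:shift}(c) along with it. This defines $c_j$, a block $B_j\subset c_j$, and $\psi_j$.

There is one \emph{copy task} for each $t=2,\dots,D$.
For such a task $j$, choose $u_j\in v_t+p\Z^m$ within distance $p$ of $L(j,j,j)$.
Give the cell $c_0+u_j$ the \emph{initial state} $(\varphi_{i,t}\tau_{-u_j})_{i}$, and roll it $(3r-1)jL$ steps in the direction $e_1$.
The cell and state reached are $c_j$ and $\psi_j$.

We also put $u_0=0$ and give $c_0$ the initial state $(\varphi_{i,1})_i$.
All these tuples are states by Lemma~\ref{lem:shift}(b).

\paragraph{Step 2: walks.}
For $j\in J$, start at the cell $c_0+3rjLe_1$. Make $jL$ steps in the direction $e_2$, then $jL$ steps in the direction $e_3$, and then follow a shortest walk to $c_j$. Stop at the first arrival at $c_j$.
At the turn from $e_2$ to $e_3$, insert a closed walk given by Lemma~\ref{lem:steer}.
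Choose it so that the initial state of $c_0$, rolled along $e_1$ and then along the whole walk, becomes $\psi_j$.
This walk visits its first and last cells once, and every other cell at most $\ell+2$ times.

We follow the walk by a simple arc $T_j$ of edges of the grid $7\eps\Z^m$.
Choose a grid point in the relative interior of a facet each time the walk crosses one, and a grid point in the interior of an intermediate cell each time the walk visits one.
At most $3m(\ell+2)$ coordinates are chosen in any one cell. By the size of $R$, we can choose them greedily so that within each cell they are all different.
In each visit, go from the entry point through the interior point to the exit point, changing one coordinate at a time. Begin perpendicular to the entry facet and end perpendicular to the exit facet.
Two axis-parallel segments that meet share at least $m-2\ge1$ constant coordinates, so different visits to a cell are disjoint.
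Erasing any loops within a visit gives a simple arc $T_j$ that avoids $\Sigma$.

Let $W_j$ be the union of the first cell, the last cell, and the closed $2\eps$-neighborhood of $T_j$.
It is a facet-connected union of blocks.
The neighborhood is a tube that avoids $\Sigma$ and meets each of the two cells in a small cuboid. Hence $W_j\setminus\Sigma$ is simply connected.

\paragraph{Step 3: chains of walls.}
The \emph{trunk chain} consists of the walls
\[
[a\eps,(a+1)\eps]\times\{2\eps\}\times[0,\eps]^{m-2},\qquad 0\le a<(6r^2L+1)R,
\]
together with their hinges perpendicular to $e_1$.

Call a wall \emph{allowed} if it does not lie in a hyperplane $x_2\in2\eps+\Z$.
Every block has an allowed wall perpendicular to each axis. Two facet-adjacent blocks have coplanar allowed walls with a common hinge.
So the allowed walls in $W_j$ are connected through hinges.

For $j\in J$, choose a shortest chain of allowed walls in $W_j$, consecutive ones sharing a hinge, with the following ends.
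It starts at the trunk hinge with $x_1=3rjL+2\eps$.
For a block task, it ends at any hinge contained in $B_j$.
For a copy task, it ends at the translate by $u_j$ of the trunk hinge with $x_1=(3r-1)jL+2\eps$.

The trunk hinges named here are all different, since $0<j<3r$.
By minimality, a chain repeats no wall or hinge. For a block task, none of its walls and only its last hinge lie in $B_j$.

\paragraph{Step 4: segments.}
Let $\|x\|$ denote the distance from a real number $x$ to $\Z$.
In this step we choose a number of coordinates, which we call \emph{fresh}.
We require that they do not lie in $\eps\Z$, and that their values $\|x\|$ differ from each other and from $1/2$.

In each hinge of each chain choose a \emph{hinge point}, whose $m-2$ free coordinates are fresh and at distance more than $\eps/4$ from $\eps\Z$.
There are two exceptions. A branch starts at the point already chosen in its trunk hinge.
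The branch of a copy task $j$ ends at the translate by $u_j$ of the point already chosen in the trunk. We call this end a \emph{dock}.

In each wall of a chain, join its two hinge points as follows.
From each of them draw a \emph{stub}, a segment of length less than $\eps/4$ that enters the wall perpendicular to the hinge and ends at a fresh coordinate.
Choose a point with $m-1$ fresh coordinates, each strictly between the corresponding coordinates of the two stub ends.
Go from one stub end through this point to the other, changing one coordinate at a time, with the first and last moves perpendicular to the adjacent stubs.
This path is monotone in every coordinate, so it is simple. It meets the stubs only at its ends.

Let $F$ be the union of all these paths and stubs. The sets $W_j$ are pairwise disjoint and no wall is used twice, so $F$ is a tree.

Let $A$ be the number of fresh coordinates. Each choice excludes at most two points of an interval of length less than $1$.
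So we can choose the coordinates of hinge points and stub ends in $\frac{\eps}{20A}\Z$, and then the others in $\delta\Z$, where $\delta=\eps/(100A^2)$.
Thus $F$ is a union of edges of the grid $\delta\Z^m$.

\medskip
By a \emph{segment} of $F$ we mean a maximal straight piece within one wall.
Its endpoints are hinge points or \emph{bends}, and bends lie in the relative interior of the wall.

\begin{lemma}\label{lem:generic}
Let $g\in\Gamma$ be different from the identity.
\begin{itemize}
\item[(1)] $g$ fixes no point of $F$.
\item[(2)] If $y$ is an endpoint of a segment and $gy\in F$, then $y$ and $gy$ are, in some order, the dock of a copy task $j$ and the corresponding point of the trunk, and $g=\tau_{\pm u_j}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Every symmetry of the grid permutes the values $\|x_1\|,\dots,\|x_m\|$.
Consider the equations $\|x_a\|=0$, $\|x_a\|=1/2$, and $\|x_a\|=\|x_b\|$ for $a<b$.
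If a point satisfies none of them, then no nontrivial symmetry of the grid fixes it.
If it satisfies exactly one, then the only nontrivial symmetry fixing it is a reflection, which is not in $\Gamma$.

Since $R$ is odd, the constant coordinate $\alpha$ of a wall has $\|\alpha\|\notin\{0,1/2\}$.
A segment has $m-2$ further constant coordinates, and they are fresh.
So every equation satisfied at a point of the segment involves the moving coordinate, and there is at most one. This proves (1).
We also note that a bend satisfies none of the equations.

(2) The \emph{label} of a segment is the set of values $\|x\|$ of its $m-2$ constant fresh coordinates.
Along the path in a wall, each move replaces one fresh coordinate by another, and a replaced value never returns.
Different walls share only the values of a common hinge point, where we count a dock as the corresponding point of the trunk.
Hence two segments have the same label only if they are stubs at the same hinge point.
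Moreover, the only labels contained in the set of values of a bend are those of its two segments.

Suppose that $y$ is a hinge point. Then $gy$ lies in an $(m-2)$-face of a block and in $F$, so it is a hinge point with the same fresh values.
It is therefore $y$ itself, which (1) excludes, or it corresponds to $y$ as stated. In the latter case (1) gives $g=\tau_{\pm u_j}$.

Suppose that $y$ is a bend, and let $S$ be a segment containing $gy$. Then $S$ has the label of a segment at $y$.
If $y\in S$, then $y$ and $gy$ differ in at most one coordinate, by less than $1$.
So $gy$ is $y$ or the image of $y$ under a reflection of the grid.
As no nontrivial symmetry fixes $y$, the element $g$ is the identity or that reflection, a contradiction.

Otherwise $y$ is the end of a stub at a hinge point $y_0$, and $S$ is another stub at the same hinge point.
Let $\tau$ be the identity or the translation $\tau_{\pm u_j}$ for which $\tau S$ starts at $y_0$.
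For both $y$ and $\tau gy$, the unique Euclidean closest point on the $(m-2)$-faces of blocks is $y_0$.
So $\tau g$ fixes $y_0$, and it is the identity by (1). Then $y\in\tau S$.
This is impossible, because the two stubs at $y_0$ lie in different walls.
\end{proof}

\begin{lemma}\label{lem:layout}
The sets $B_j$ (for block tasks) and $F+u_j$ (for copy tasks) are pairwise disjoint.
Each meets $F$ in exactly one point, the end of branch $j$.
Rolling the initial state of $c_0$ along $F$ to that point gives the state $\psi_j$ of $c_j$.
\end{lemma}

\begin{proof}
Divide all coordinates by $L$. Since $\ell+2p+3<L/2$, each of our sets lies at distance less than $1/2$ from a model in the integer grid.
For $j=0$ or a copy task $j$, the model of the trunk of $F+u_j$ is the line $\R\times\{(j,j)\}$.
The model of its branch $l$ is the path
\[
(3rl+j,\,j,\,j)\ \to\ (3rl+j,\,j+l,\,j)\ \to\ (3rl+j,\,j+l,\,j+l).
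\]
The model of $B_l$ is the point $(3rl,l,l)$.
Disjoint models are at distance at least $1$, so the corresponding sets are disjoint.

The number $3rl+j$ determines the pair $(j,l)$. So the models of branches are pairwise disjoint, and the model of $B_l$ meets only that of branch $l$ of $F$.
It lies on no trunk line, because $l$ is not a copy task.
The model of a branch meets the hyperplane $x_2=x_3$ only at its two ends.
Its far end lies on a trunk line only if $j+l$ is a copy task. Since $j+l>2r$ when $j\ne0$, this forces $j=0$.

It remains to consider branch $j$ of $F$ and its own target.
For a block task, they meet only at the last hinge point, by Step~3.
For a copy task, the branch uses allowed walls and the trunk of $F+u_j$ does not. So a common point is a hinge point of the branch, and it is the dock by Lemma~\ref{lem:generic}(2).

The last assertion holds by Step~2, because the trunk stays in the row of cells $c_0+\Z e_1$ and branch $j$ stays in the simply connected set $W_j\setminus\Sigma$.
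\end{proof}

\subsection{From the tree to the net}

\begin{proof}[Proof of Theorem~\ref{th:solids}]
By Lemma~\ref{lem:generic}(2), different images $gF$ with $g\in\Gamma$ share no edge of the grid $\delta\Z^m$. They meet in only two ways.
At an image of a dock, the end of a branch of one image lies on the trunk of another.
At a \emph{crossing}, at most $m-1$ images pass straight through an interior point of a wall, in different directions.

\emph{Thickening.}
Around each grid vertex of $\Gamma F$ take the cube of side $2\delta/3$, called a \emph{joint}.
Along each grid edge of $\Gamma F$ take the cuboid between the facing facets of its two joints, called a \emph{bar}.
Let $U$ be the union of all joints and bars. It is invariant under $\Gamma$ and avoids $\Sigma$.

We divide $U$ among the images of $F$. Each bar goes to the image containing its edge.
Each joint goes to the image containing its vertex, if there is only one.
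At an image of a dock, the joint goes to the trunk.
At a crossing, we cut the joint into equal layers parallel to the wall and give one layer to each image passing through.
By Lemma~\ref{lem:generic}(1), we can make this choice for one crossing in each orbit and extend it by $\Gamma$.

Let $K$ be the part given to $F$. Then
\begin{equation}\label{eq:tile}
\text{the sets $gK$ with $g\in\Gamma$ have disjoint interiors, and their union is $U$.}
\end{equation}
Build $K$ outward along the tree, adding one bar, joint or layer at a time.
Each new piece meets the previous ones in an $(m-1)$-dimensional cuboid. So $K$ is a ball by (B1).

For a block $B$, let $B^-$ be the closure of $B\setminus U$.
The graph $\Gamma F$ meets $B$ only in relative interiors of its facets and $(m-2)$-faces.
So $B^-$ is obtained by removing halves and quarters of joints, and then halves of bars.
A half or quarter of a joint meets $\partial B$ in one facet or in two adjacent facets.
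A half bar then meets the current boundary in its outer facet and its two end facets.
Each of these sets is an $(m-1)$-ball, so $B^-$ is a ball by (B2).

\emph{The net is a ball.}
Define
\[
P_0=K\ \cup\bigcup_{\text{copy tasks }j}(K+u_j)\ \cup\bigcup_{\text{block tasks }j}B_j^- .
\]
By Lemma~\ref{lem:layout}, the pieces other than $K$ are pairwise disjoint, and each meets $K$ only near the end of its branch.
The set $K\cap(K+u_j)$ is one facet of the joint at the dock.
The set $K\cap B_j$ is a quarter of the last joint of branch $j$. No other edge of $\Gamma F$ reaches that joint, by Lemma~\ref{lem:generic}(2).
So $K\cap B_j^-$ consists of all facets of this quarter except the two adjacent ones in $\partial B_j$.
In both cases the intersection is an $(m-1)$-ball. Hence $P_0$ is a ball by (B1).

\emph{The folding.}
Fix $i$. Map $K$ and each $K+u_j$ to $M_i$ by rolling from its initial state.
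This is well defined, because these sets are balls that avoid $\Sigma$.
Map each $B_j^-$ by the $i$th placement of $\psi_j$.
By Lemma~\ref{lem:layout} and the definition of $\psi_j$, these maps agree where the pieces meet.
So they form a continuous map $f_i\colon P_0\to M_i$.

Since $U$ is invariant under $\Gamma$, all placements onto a given panel carry $U$ to the same subset of that panel.
Let $U_i\subset M_i$ be the union of these subsets.
By Lemma~\ref{lem:shift}(c), the pieces $B_j^-$ cover the complement of $U_i$ exactly once, up to boundaries.

The $D$ copies of $K$ are mapped into $U_i$.
Translating them back, we obtain $D$ maps $K\to M_i$. By Lemma~\ref{lem:shift}(d), they start from the $D$ different placements of $c_0$.
Rolling is a bijection on placements. So near any point $x\in K$ in the interior of a cell, these maps are given by the $D$ different placements of that cell.
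Now let $\varphi(y)$ be a generic point of $U_i$, where $\varphi$ is a placement.
The placements onto its panel are the maps $\varphi g$ with $g\in\Gamma$.
Hence the number of its preimages equals the number of pairs $(x,g)$ with $x\in K$ and $gx=y$.
This number is $1$ by~\eqref{eq:tile}.
Thus $f_i$ covers almost every point of $M_i$ exactly once.

\emph{The scale.}
The set $P_0$ is a union of cubes of the grid of side $\eta=\delta/(3\,m!)$, and $1/\eta$ is an integer.
The map $f_i$ sends these cubes isometrically onto the cubes of the corresponding subdivision of $M_i$, and by the previous paragraph it uses each exactly once.
So $P=\eta^{-1}P_0$ is a polycube ball that folds into $sQ_i$ for every $i$, where $s=N/\eta$.
For fixed $d$, each of $q,N,p,D,\ell,R,r,L$ is bounded by a polynomial in $kn$.
So is the number of walls in the trunk and in the sets $W_j$, and hence so are $A$, $1/\delta$ and $s$.
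\end{proof}

\section{Polycubes that fold into many boxes}

\begin{proof}[Proof of Theorem~\ref{th:boxes}]
(1) Put $b=2d\cdot d!\,k$.
There are at least $b^d/d!$ distinct boxes with all sides at most $b$, and their areas are integers not exceeding $2db^{d-1}$.
Hence some $k$ of them have the same area $n\le2db^{d-1}$.
Theorem~\ref{th:solids} gives a common net of these boxes scaled by $s$, and the scaled boxes are still distinct.
The net has $ns^{d-1}=k^{O(1)}$ cubes.

(2) The lower bound follows from (1).
For the upper bound, a box of area at most $V$ has all sides at most $V$, so there are at most $V^d$ such boxes.
\end{proof}

\section{Concluding Remarks}

In four and more dimensions, equal area suffices for any finite family of solids to share a net on a refined grid. In particular, the number of boxes with a common net is unbounded.
The proof uses the third dimension of the net to let branches pass each other and to let grooves cross without cutting anything apart.
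Neither is possible in the plane, and we claim nothing about polyominoes.

Three questions remain in higher dimensions.
The first is whether the refinement in Theorem~\ref{th:solids} can be avoided for boxes, or bounded in terms of $k$ and $d$ alone.
The second is to find the exponent in Theorem~\ref{th:boxes}(2). We have not tried to optimize it, and our nets are very large.
The third concerns side lengths. Scaling extends Theorem~\ref{th:solids} to boxes with rational sides, but the construction depends on a common grid, and we do not know which families of boxes with incommensurable sides have a common polyhedral net.

\end{document}
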